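# Exact narrow-resonance phase diagram of a Bose-Fermi mixture in a deep optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized Hubbard model of a resonant Bose-Fermi mixture with a flat molecular band. In the narrow-resonance limit, and for any finite on-site repulsion between the bosons, we determine the low-filling equation of state in the thermodynamic limit from matching upper and lower bounds. Virtual dissociation gives the molecules a linear dispersion, which mean-field theory misses and which enters at leading order. The quantum critical point predicted for this model is preempted by a first-order transition to a self-bound liquid, at a detuning proportional to the cube of the atom-molecule coupling. We obtain the transition point, the jump of the molecular fraction, and a tricritical filling in closed form. At nonzero temperature the limiting transition is always discontinuous.

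*Introduction.* — An interspecies Feshbach resonance makes it possible to bind the atoms of a Bose-Einstein condensate into fermionic molecules. Evidence for the resulting transition has been found in a sodium-potassium mixture [1]. Dickerscheid, van Oosten, Tillema, and Stoof proposed to study it in a deep optical lattice, where low filling suppresses collisional losses [2]. They derived a generalized Hubbard model with an essentially flat molecular band and evaluated its phase diagram with ideal-gas distributions. This gave a critical point of XY type, independent of filling and located where the molecular level meets the two-atom threshold.

Most later work concerns the continuum. Powell, Sachdev, and Büchler analyzed the critical theory of a continuous transition [3]. Marchetti *et al.* found phase separation, self-binding, and tricritical points in two-channel mean-field theory [4]. Broad resonances have been treated by diagrammatic, functional, and fixed-node Monte Carlo methods [5–8], and Foster *et al.* recently found variationally that droplets can preempt dimer formation [9]. References [4,9] are closest to our work, and the qualitative scenario of a first-order transition to a self-bound state is theirs. None of these treatments bounds the energy from below. Moreover, the mean-field theory normally trusted for narrow resonances fails for a flat band, because the molecules then have no bare Fermi pressure.

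In this Letter we solve the flat-band problem in the narrow-resonance limit without any ansatz for the equilibrium state. To our knowledge this is the first rigorous determination of the phase boundary of a resonant Bose-Fermi mixture. We first give the equation of state and its consequences, and then prove it.

*Generalized Hubbard model.* — Let $a$, $c$, and $b$ annihilate bosonic atoms, fermionic atoms, and fermionic molecules on the cubic lattice with unit spacing. We consider

$$
H=K_a+K_c+\sum_x b_x^\dagger[(\nu+t_m\omega)b]_x+\mathcal U+g\sum_x(b_x^\dagger c_xa_x+{\rm h.c.}),\tag{1}
$$

where $\mathcal U=\frac U2\sum_xa_x^{\dagger2}a_x^2$. Here $\omega$ is minus the lattice Laplacian, with symbol $\omega_k=2\sum_i(1-\cos k_i)\equiv|k|^2$. The kinetic energies $K_a$ and $K_c$ have dispersions $\epsilon_B=t_B\omega$ and $\epsilon_F=t_F\omega$. This is the model of Ref. [2] with one molecular level and no background Bose-Fermi interaction. The critical point found there is $\nu=0$.

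The conserved numbers are $N_B=N_a+N_b$ and $N_F=N_c+N_b$. We write $P(\mu_B,\mu_F,T)$ for the infinite-volume pressure, $\int_p$ for the normalized Brillouin-zone integral, $t=t_B+t_F$, and $W=\int_p\omega_p^{-1}\simeq0.2527$.

Virtual dissociation lowers the energy of a molecule by

$$
\Sigma(k)=\int_p\frac{g^2}{\epsilon_F(p)+\epsilon_B(k-p)}.\tag{2}
$$

A shift of $p$ turns the denominator into $6t-2\sum_i|t_F+t_Be^{ik_i}|\cos p_i$. The expansion in these three amplitudes has nonnegative coefficients, so $\Sigma$ has its only maximum at $k=0$, where it equals $g^2W/t$. For small momenta the denominator is $tp^2+t_Bt_Fk^2/t$, which gives $\Sigma(0)-\Sigma(k)\sim v|k|$. This velocity and the other constants that we need are

$$
v=\frac{g^2\sqrt{t_Bt_F}}{4\pi t^2},\qquad\lambda=\frac{g^2}{2\pi^2t_F},\qquad\frac1{U_*}=\frac1U+\frac W{2t_B}.\tag{3}
$$

We measure the detuning by $\Delta=\nu-\Sigma(0)$ and put $\mu_m=\mu_B+\mu_F-\Delta$.

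The narrow-resonance limit is defined as follows. We fix $t_B,t_F,U>0$ and let $g\to0$ after the thermodynamic limit. The quantities $\Delta$, $\mu_B$, $\mu_F$, and $T\ge0$ are fixed multiples of $g^3$. The hopping $t_m\ge0$ is a fixed multiple of $g$, which may be zero.

Our main result is that

$$
P=P_0+o(g^6),\tag{4}
$$

$$
P_0=\max_{\rho\ge0}\Big\{\mu_B\rho-\tfrac12U_*\rho^2+G(\rho)\Big\},\qquad G(\rho)=T\!\int_{\mathbb R^3}\!\frac{d^3k}{(2\pi)^3}\ln\big(1+e^{(\mu_m-E_k)/T}\big),\tag{5}
$$

where $E_k=vk+t_mk^2-g^2\rho/(t_Fk^2)$ and $\rho$ is the filling of unbound bosons. At $T=0$ the molecules fill a sphere of radius $k_m=(6\pi^2m)^{1/3}$, so that $P_0=\max_{\rho,m}(\mu_B\rho+\mu_mm-F)$ with

$$
F=\tfrac12U_*\rho^2+\tfrac34vk_mm+\tfrac35t_mk_m^2m-\lambda\rho k_m.\tag{6}
$$

At $T=0$ we prove a sharper statement, which remains informative at arbitrarily low filling. Let $P_F(\mu_F)$ be the pressure of the ideal gas of fermionic atoms, and let $\Pi=P_0+P_F$. For every $\varepsilon>0$ and all sufficiently small $g$,

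$$
\Pi(\mu_B-\varepsilon g^3,\mu_F-\varepsilon g^3)\le P(\mu_B,\mu_F)\le\Pi(\mu_B+\varepsilon g^3,\mu_F+\varepsilon g^3).\tag{7}
$$

*Phase diagram.* — We now set $t_m=0$ and first consider $T=0$ and equal fillings $n$. We take $E_F=t_F(6\pi^2n)^{2/3}$ such that $E_F/g^3$ has a finite limit, possibly zero.

Minimizing $F/\rho$ over the density at fixed $r=m/\rho$ gives $-h(r)$, where

$$
h(r)=\frac{4\pi}3\sqrt{\frac r{U_*}}\,\Big(\lambda-\tfrac34vr\Big)_+^{3/2}.
$$

This function is concave up to its maximum at $r_c=\lambda/3v$. We put $\bar h(r)=h(\min(r,r_c))$ and define the convex function $\Phi(\chi)=\chi\Delta-(1-\chi)\bar h(\chi/(1-\chi))$. The ground-state energy per site $e$ then obeys

$$
\frac en=\min_{0\le\chi\le1}\Big[\Phi(\chi)+\tfrac35E_F(1-\chi)^{5/3}\Big]+o(g^3).\tag{8}
$$

To see this, note that $P_0=0$ whenever $\mu_B+\chi\mu_F\le\Phi(\chi)$ for all $\chi$. For such chemical potentials Eq. (7) gives $e\ge(\mu_B+\mu_F-2\varepsilon g^3)n-P_F(\mu_F)$. Optimizing with the minimax theorem yields Eq. (8) as a lower bound.

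Conversely, $e$ is convex in the two fillings, and the trial states constructed below have energy $F+\Delta m+o(g^6)$. We place the bosons in a region of optimal density, supplemented for $r>r_c$ by a region of molecules whose filling is an arbitrarily small multiple of $g^3$. These regions take up a vanishing fraction of the volume. Filling the rest with the remaining fermions gives the matching upper bound.

Since $e$ is concave in $\nu$, its derivative converges wherever the limit is differentiable. The minimizing $\chi$ is therefore the true molecular fraction. It equals one for $\Delta<\Delta_c=-h(r_c)$. For $E_F/g^3\to0$ it jumps at $\Delta_c$ to $\chi_c=r_c/(1+r_c)$. Explicitly,

$$
\boxed{\ \Delta_c=-\frac{g^3\,t}{4\pi^{5/2}\,t_F^2\,(t_Bt_F)^{1/4}\sqrt{U_*}},\qquad\chi_c=\Big[1+\frac{3\pi}2\,\frac{t_F\sqrt{t_Bt_F}}{t^2}\Big]^{-1}.\ }\tag{9}
$$

The transition thus occurs while the isolated molecule is still bound. The jump depends on neither $g$ nor $U$, and $\chi_c\simeq0.459$ for equal hoppings. For nonzero $E_F/g^3$ it opens into a coexistence region, in which $1-\chi=[(\Delta-\Delta_c)/E_F]^{3/2}$ until $\chi$ reaches $\chi_c$.

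The new phase has $\rho=\rho_c=|\Delta_c|/U_*$, however small $n$ is. This self-binding is visible in the double occupancy. Differentiating Eq. (8) with respect to $U$, again using concavity, gives $\sum_x\langle a_x^{\dagger2}a_x^2\rangle/N_B\simeq(U_*/U)^2(1-\chi)\rho_c$ in the coexistence region. A homogeneous dilute gas would give a value of order $n\ll\rho_c$.

We next consider fillings of order $g^3$ and raise $\mu_B$ at fixed $\mu_m$. By convexity of $P$, a unique maximizer $\rho$ in Eq. (5) is the actual excess of bosons over fermions per site, up to $o(g^3)$. It becomes nonzero on the surface

$$
\mu_c(\mu_m,T)=\inf_{\rho>0}\Big[\tfrac12U_*\rho-\frac{G(\rho)-G(0)}\rho\Big].\tag{10}
$$

At $T=0$, start from a molecular Fermi sea with $\mu_m=vk_0\ge0$. A state with $k_m=k$ and optimal $\rho$ has a pressure that exceeds that of this sea by

$$
\frac{(\mu_B+\lambda k)_+^2}{2U_*}-\frac v{24\pi^2}(k-k_0)^2(3k^2+2kk_0+k_0^2).
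$$

With $k_*=\pi\lambda\sqrt{2/(U_*v)}$ it follows that

$$
\mu_c=\lambda\min_{k\ge k_0}\Big[\frac{k-k_0}{k_*}\sqrt{\frac{3k^2+2kk_0+k_0^2}6}-k\Big].\tag{11}
$$

The bracket is convex and has slope $k_0/k_*-1$ at $k=k_0$. Hence $\rho$ jumps for $k_0<k_*$, whereas for $k_0\ge k_*$ it rises continuously at $\mu_c=-\lambda k_0$. The tricritical filling is $k_*^3/6\pi^2\propto g^3$.

The continuous part does not survive at $T>0$. Then the states near $k=0$ contain thermal holes, and the term $-g^2\rho/(t_Fk^2)$ raises the occupation of all states with $k\lesssim\sqrt\rho$ by a finite amount. In scaled units this gives $G'(\rho)-G'(0)\ge{\rm const}\sqrt\rho$ for small $\rho$, with $G'(0)$ finite. This outweighs the repulsion, so the infimum in Eq. (10) is attained at $\rho>0$ for every $\mu_m$.

*Lower bound on the energy.* — We use Neumann boxes as in Ref. [10], and the ideas of completing squares and of using two box sizes from Refs. [11,12]. For a pure lattice Bose gas the energy $U_*\rho^2/2$ was proved in Ref. [13]. The difficulty here is that the same kinetic energy must also produce $\Sigma$, which exceeds the required accuracy by a factor $1/g$.

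Let $\Psi$ be a normalized state with finitely many particles, all inside a cube $\Omega$. Operators act on the infinite lattice, and extensive operators in estimates stand for their expectation values. We write $N=N_a+N_b+N_c$ and $\langle s\rangle=1+s$. For a family of operators we put $\|A\|^2=\sum_x\|A_x\Psi\|^2$.

Fix a small $\delta>0$. The superscripts $>$ and $<$ on $c$, $K_c$, and $N_c$ refer to $|p|>\delta g$ and $|p|\le\delta g$. Constants $C$ and $C'$ are independent of $g$ and of the cutoffs. Terms $o(1)$ vanish as $g\to0$ at fixed cutoffs, uniformly in $\Psi$ and $\Omega$.

(i) *Completing the squares.* Define

$$
\phi(p,q)=\frac{g\,\mathbf 1(|p|>\delta g)}{\epsilon_F(p)+\epsilon_B(q)},\qquad A_p=\int_q\phi\,a_q^\dagger b_{p+q},\qquad D_q=\int_p\phi\,c_p^\dagger b_{p+q},
$$

$$
\tilde K_a=\int_q\epsilon_B\|(a_q+D_q)\Psi\|^2,\qquad\tilde K_c=\int_{|p|>\delta g}\epsilon_F\|(c_p+A_p)\Psi\|^2.
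$$

All errors will be compared with $\mathcal E=\tilde K_a+\tilde K_c+\mathcal U+g^3N$.

The cross terms in $\tilde K_a+\tilde K_c$ reproduce exactly the conversion term for $c^>$. We normal-order the remaining terms $\int\epsilon_FA_p^\dagger A_p$ and $\int\epsilon_BD_q^\dagger D_q$ and call their quartic parts $X$ and $X'$. Their quadratic parts add up to at most $\int_k\Sigma(k)b_k^\dagger b_k$.

Any operator $A=\int_qf(q)a_q^\dagger b_{p+q}$ obeys

$$
A^\dagger A\le\{A^\dagger,A\}=\int_q|f(q)|^2(a_q^\dagger a_q+b_{p+q}^\dagger b_{p+q}).\tag{12}
$$

With $f=1$ and Cauchy-Schwarz, the conversion term for $c^<$ is therefore bounded by $\sqrt\delta K_c^<+C\sqrt\delta g^3N$. Thus

$$
\begin{aligned}H\ge{}&\tilde K_a+\tilde K_c+\mathcal U+(1-\sqrt\delta)K_c^<-X-X'-C\sqrt\delta\,\mathcal E\\&+\int_k[\Delta+\Sigma(0)-\Sigma(k)+t_m\omega_k]\,b_k^\dagger b_k.\end{aligned}\tag{13}
$$

(ii) *Numbers of excited atoms.* Equation (12) also bounds the number of fermionic atoms with $|p|>p_0\ge\delta g$:

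$$
N_c^{>p_0}\le C(p_0^{-2}\tilde K_c+g^2p_0^{-1}N).\tag{14}
$$

In position space $D_x=g\int_0^\infty ds\,D_x^s$, where $D_x^s=\sum_zG_s(x-z)c_s^\dagger(z)b_z$. Here $G_s$ is the kernel of $e^{-s\epsilon_B}$ and $c_s=e^{-s\epsilon_F}c^>$. A smeared fermion operator has the $\ell^2$ norm of its wave function, so $c_s(z)$ has operator norm at most $C\langle s\rangle^{-3/4}$. Consequently

$$
\|\min(1,\ell|q|)D\|\le Cg\sqrt N\int_0^\infty ds\,s^{-3/4}\min(1,\ell/\sqrt s)\le Cg\sqrt{\ell N},
$$

and hence

$$
\mathcal N_\ell\equiv\int_q\min(1,\ell^2\omega_q)\|a_q\Psi\|^2\le C(\ell^2\tilde K_a+g^2\ell N).\tag{15}
$$

For $\ell\propto1/g$, both $N_c^>$ and $\mathcal N_\ell$ are $O(g^{-2})\mathcal E$.

We also need the adjoint of $D^s$. If $G$ and $G'$ are heat kernels with times comparable to $s$, then $\sum_zG(x-z)G'(z-y)b_z^\dagger$ has norm at most $C\langle s\rangle^{-3/2}[(G*G')(x-y)]^{1/2}$. Cauchy-Schwarz with the weight $1+|y|^4/\langle s\rangle^2$ gives $\sum_y(G*G')^{1/2}\le C\langle s\rangle^{3/4}$. We use half of each heat evolution in this estimate and apply Young's inequality. The other halves supply the extra decay in

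$$
\|D^{s\dagger}\|\le C\langle s\rangle^{-3/4}e^{-s\delta^2g^2/C'}\sqrt{N_c^>},\qquad\|\epsilon_B^{1/2}D^{s\dagger}\|\le C\langle s\rangle^{-5/4}\sqrt{N_c^>}.\tag{16}
$$

In particular $\|D^\dagger\|^2\le Cg\delta^{-1}N_c^>$.

(iii) *The term $X'$.* We have $X'=g^2\iint ds\,ds'X'_{ss'}$, where

$$
X'_{ss'}=-\sum_{z,z'}\gamma(z-z')\langle c_{s'}(z')b_z\Psi,c_s(z)b_{z'}\Psi\rangle
$$

and $\gamma$ is the kernel of $\epsilon_Be^{-(s+s')\epsilon_B}$. Its $\ell^1$ norm is bounded. Splitting $c$ at $p_0=g^{1/2}$ and using Eq. (14) gives $|X'_{ss'}|\le C(p_0^3N_b+N_c^{>p_0})\le Cg^{-3/2}\mathcal E$.

On the other hand, $X'_{ss'}$ differs from the scalar product of $\epsilon_B^{1/2}D^{s'\dagger}\Psi$ and $\epsilon_B^{1/2}D^{s\dagger}\Psi$ by a contraction of size at most $\gamma(0)N_c^>\le C\langle s+s'\rangle^{-5/2}N_c^>$. So Eq. (16) gives $|X'_{ss'}|\le C\langle s\rangle^{-5/4}\langle s'\rangle^{-5/4}N_c^>$. We use the first bound for $s,s'\le g^{-1/8}$ and the second elsewhere, and find $|X'|=o(1)\mathcal E$.

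(iv) *Repulsion in boxes.* Divide the lattice into cubes $\Lambda$ of side $\ell=\lceil\kappa/g\rceil$. Let $N_\Lambda$ count the bosonic atoms in $\Lambda$, and let $N_+$ count all those outside the constant modes of the cubes. Writing $N_+$ as an average of $\|(a_x-a_y)\Psi\|^2$ over pairs in a cube shows that $N_+\le C\mathcal N_\ell$. For integers $2\le M\le\ell$ define

$$
\mathcal R=\ell^{-3}\sum_\Lambda\langle(N_\Lambda-1)\min(N_\Lambda,M)\rangle.
$$

We claim that

$$
\tfrac12U_*\mathcal R\le\tilde K_a+\mathcal U+C\frac M\ell\Big(\tilde K_a+\frac{g^2N}\ell\Big)+o(1)\mathcal E.\tag{17}
$$

Drop the bonds between cubes from $\tilde K_a$, and expand in the real Neumann modes $j$ of a cube, with energies $\epsilon_j$. Put

$$
\zeta^{-1}=1+\frac U{2\ell^3}\sum_{j\ne0}\frac1{\epsilon_j},\qquad\vartheta=\min(1,M/N_\Lambda),\qquad\Xi=\zeta\ell^{-3}a_0^2\vartheta\Psi,
$$

so that $U\zeta\to U_*$. Use $\|a_x^2\Psi\|^2\ge2{\rm Re}\langle\Xi,a_x^2\Psi\rangle-\|\Xi\|^2$ and $\sum_xa_x^2=\sum_ja_j^2$, and complete the square in $(a_j+D_j)\Psi$. The contribution of the cube to $\tilde K_a+\mathcal U$ is then at least

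$$
U\langle\Xi,a_0^2\Psi\rangle-\frac{U\ell^3}{2\zeta}\|\Xi\|^2-\sum_{j\ne0}\Big[\frac{U^2}{4\epsilon_j}\|a_j\Xi\|^2+U|\langle D_j^\dagger\Xi,a_j\Psi\rangle|\Big].
$$

With $N_0=a_0^\dagger a_0$, the first two terms are at least $\frac12U\zeta\ell^{-3}\langle\vartheta N_0(N_0-1)\rangle$. Replacing $N_0$ by $N_\Lambda$ costs at most $CM\ell^{-3}N_+$ after summing over cubes. The third term obeys the same bound, because $\epsilon_j^{-1}\le C\ell^2$ and $M\le\ell$. The last term sums to at most $UM\ell^{-3}\|D^\dagger\|\sqrt{N_+}=o(1)\mathcal E$. Equation (15) now gives Eq. (17).

(v) *The term $X$.* For bosonic fields $\alpha,\beta$ and a kernel $\gamma$, define

$$
Y_\gamma[\alpha,\beta]=\sum_{x,y}\gamma(x,y)\langle\beta_yb_x\Psi,\alpha_xb_y\Psi\rangle.
$$

We write $Y_p$ for the case $\gamma=e^{ip(x-y)}$. Then

$$
X=\int_{|p|>\delta g}\frac{g^2}{\epsilon_F(p)}Y_p[a^p,a^p],\qquad a^p=\epsilon_F(p)\int_0^\infty ds\,e^{-s\epsilon_F(p)}e^{-s\epsilon_B}a.
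$$

Anticommuting the molecular operators gives

$$
Y_p[\beta,\beta]=\|\beta\|^2-\Big\|\sum_xe^{ipx}b_x^\dagger\beta_x\Psi\Big\|^2\le\|\beta\|^2.\tag{18}
$$

We compare $a^p$ with the truncated box field $\alpha_x=\ell^{-3/2}a_0\mathbf 1(N_\Lambda\le M)$ for $x\in\Lambda$. In $B_y=\sum_x\gamma(x,y)b_x^\dagger\alpha_x$ the terms from different cubes anticommute. Therefore

$$
\{B_y,B_y^\dagger\}\le\ell^{-3}\sum_x|\gamma(x,y)|^2\min(N_{\Lambda(x)}+1,M).
$$

Let $\|\gamma\|_2$ denote the Hilbert-Schmidt norm per site. Since $Y_\gamma[\alpha,\beta]=\sum_y\langle\beta_y\Psi,B_yb_y\Psi\rangle$, Cauchy-Schwarz yields

$$
|Y_\gamma[\alpha,\beta]|\le\|\gamma\|_2\sqrt{M\ell^{-3}N}\,\|\beta\|,\qquad|Y_\gamma[\alpha,\alpha]|\le\|\gamma\|_2\sqrt{N(\mathcal R+2\ell^{-3}N)}.\tag{19}
$$

The first bound holds for translation-invariant $\gamma$. The second holds for hermitian $\gamma$ with the periodicity of the cubes. To obtain it, let $B_y^\dagger$ act on $\alpha_y\Psi$ and bound each product of two truncated densities by the mean of their squares.

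Now let $X_I$ be the part of $X$ from a shell $I=\{p_0<|p|\le p_1\}$ with $\ell p_0\ge1$, and let $\gamma_I$ have symbol $g^2\mathbf 1_I/\epsilon_F$. Put $\mathcal B=\mathcal N_\ell+N_{>M}$, where $N_{>M}$ counts the bosons in cubes with $N_\Lambda>M$. Then

$$
\|a^p-\alpha\|^2\le C\mathcal B,\qquad\|e^{-s\epsilon_B}a-\alpha\|^2\le C(1+sp_0^2)\mathcal B.
$$

Expand $Y_p$ around $\alpha$ and apply Eq. (18) to the quadratic remainder. For the cross term use Eq. (19) at each $s$, with $\|\mathbf 1_Ie^{-s\epsilon_F}\|_2\le Cs^{-3/4}e^{-sp_0^2/C'}$. This gives

$$
X_I\le Y_{\gamma_I}[\alpha,\alpha]+Cg^2p_0^{-1/2}\sqrt{M\ell^{-3}N\mathcal B}+Cg^2p_1\mathcal B.\tag{20}
$$

We apply this twice. For $|p|>\delta^{-6}g$ we take small cubes, with $\kappa=\delta$ and $M=\lceil\delta\ell\rceil$. Equation (17) gives $\mathcal R\le C\mathcal E$. Since $N_{>M}\le2\ell^3\mathcal R/M$, Eq. (15) gives $\mathcal B\le C\delta g^{-2}\mathcal E$. Also $\|\gamma_I\|_2\le C\delta^3g^{3/2}$. The three terms of Eq. (20) are thus at most $C\delta^{3/2}\mathcal E$, $C\delta^3\mathcal E$, and $C\delta\mathcal E$.

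For the remaining shell $I=\{\delta g<|p|\le\delta^{-6}g\}$ we take a large integer $\kappa\ge1/\delta$. Let $J=\lceil\delta^{-3}\rceil$ and $M_i=2^i\kappa^3$ for $J<i\le2J$. With $\mathcal R$ evaluated at $M_{2J}$,

$$
\sum_iM_i\ell^{-3}N_{>M_i}\le4\mathcal R\le C\mathcal E.
$$

Some $i$ therefore has $M_i\ell^{-3}N_{>M_i}\le C\mathcal E/J$. For this threshold the two errors in Eq. (20) sum to at most

$$
C[(\delta J)^{-1/2}+\delta^{-6}2^{-J}+o(1)]\mathcal E\le C\delta\mathcal E.
$$

Finally we replace $\gamma_I$ by the same function $\gamma_I^N$ of the Neumann Laplacians of the cubes. For a smooth, compactly supported function of $\omega/g^2$, the method of images shows that the two kernels differ appreciably only within a distance $O(1/g)$ of the faces. The squared norm of their difference is then $O(g^3/\kappa)$. Approximating our sharp cutoff in $L^2$ gives $\|\gamma_I-\gamma_I^N\|_2\le\delta g^{3/2}$ for large $\kappa$ and small $g$. By Eq. (19) the replacement costs at most $C\delta\mathcal E$. Because $\gamma_I^N$ is positive and block diagonal, we conclude that

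$$
X\le\sum_\Lambda\Big\langle\rho_\Lambda\sum_j\gamma_I(k_j)n_j\Big\rangle+C\delta\mathcal E.\tag{21}
$$

Here $n_j$ is the molecular occupation of the Neumann mode with momentum $k_j$, and $\rho_\Lambda=\ell^{-3}N_\Lambda\mathbf 1(N_\Lambda\le M)$. From now on $M=M_{2J}$.

(vi) *Reduction to commuting variables.* By the properties of Eq. (2), there is a $C_\delta$ such that

$$
\Sigma(0)-\Sigma(k)+t_m\omega_k\ge(1-\delta)w(k),\qquad w(k)=\frac{v|k|}{1+C_\delta|k|}+t_m\omega_k.
$$

The function $w$ is operator monotone in $\omega$, so it decreases under Neumann decoupling. Let $\eta=C\sqrt\delta$, and let primes denote chemical potentials for which $\mu_B$ and $\mu_F$ are raised by $\eta g^3$. Equations (13), (17), and (21) give

$$
H-\mu_BN_B-\mu_FN_F\ge\sum_\Lambda H_\Lambda+(1-\eta)K_c^<-\mu_F'N_c^<+g^{5/2}(N_++N_c^>),\tag{22}
$$

$$
\begin{aligned}H_\Lambda={}&\frac{(1-\eta)U_*}{2\ell^3}(N_\Lambda-1)\min(N_\Lambda,M)-\mu_B'N_\Lambda\\&+\sum_j[(1-\eta)w(k_j)-\rho_\Lambda\gamma_I(k_j)-\mu_m']\,n_j.\end{aligned}
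$$

The last term of Eq. (22) could be added because it is $o(1)\mathcal E$. For small $\delta$, a cube with $N_\Lambda>M$ lies above the same cube with $N_\Lambda=0$ by at least $g^3N_\Lambda$.

At $T=0$ we may therefore assume $N_\Lambda\le M$. We may also leave empty the modes with $|k_j|>\delta^{-6}g$, whose coefficients are positive. Replace each occupied mode by its momentum cell of side $\pi/\ell$, reflected into all octants, and replace $N_\Lambda-1$ by $N_\Lambda$. For large $\kappa$ these changes cost at most $\eta g^3$ per particle.

Since $E_k$ increases with $k$, a filled sphere is optimal. This yields Eq. (6) with its positive part $F_+$ multiplied by $1-\eta$. Considering $k_m\le g$ and $k_m>g$ separately gives $2\lambda\rho k_m\le F_++Cg^3(\rho+m)$. Hence

$$
(1-\eta)F_+-\lambda\rho k_m\ge(1-2\eta)F-C\eta g^3(\rho+m).
$$

So $H_\Lambda\ge-\ell^3P_0$, with the chemical potentials raised by $C\eta g^3$. Cubes outside $\Omega$ contribute nothing. For the atoms $c^<$ we use $\|c_p\Psi\|^2\le|\Omega|$, which gives $P_F$ with a similar shift. Taking $\delta$ small proves the right-hand inequality in Eq. (7).

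At $T>0$ we take the trace using Eq. (22). The fermionic atoms contribute a pressure $O(g^{15/2})$, by Berezin's inequality for their one-body operator compressed to $\Omega$. The excited bosons have an exponentially small entropy, since $g^{5/2}/T\to\infty$. The sum over $N_\Lambda$ exceeds its largest term by a factor $O(M)$, which is negligible per site as $\kappa\to\infty$. The molecular trace is a Riemann sum for $G$, with $\gamma_I\le g^2/\epsilon_F$. Letting $g\to0$, then $\kappa\to\infty$, and then $\delta\to0$ gives $P\le P_0+o(g^6)$.

*Upper bound on the energy.* — Our trial state is a Fermi sea of dressed molecules, similar in spirit to that of Ref. [9]. Fix $\rho\propto g^3$ and write $a=\sqrt\rho+d$. Take cubes of side $\ell=\lceil\kappa/g\rceil$, separated by single layers that contain neither $d$ bosons nor fermions. The cubes then decouple with Dirichlet conditions, which are understood below for $\epsilon_{B,F}$ and their heat kernels $G_s^{B,F}$.

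Let $u_j$ be a fixed number of the lowest Dirichlet modes of the concentric cube that leaves a margin $\sqrt\kappa/g$, with eigenvalues $\omega_j$. Define

$$
\phi_j(x,y)=g\int_0^\infty\!ds\sum_zG_s^B(x,z)G_s^F(y,z)u_j(z),\qquad\psi_j=g\sqrt\rho\,\epsilon_F^{-1}u_j,\qquad\xi=\tfrac14U_*\rho\,\epsilon_B^{-1}.
$$

For a set $S$ of these orbitals we use

$$
\Psi_S=\prod_{j\in S}\tilde b_j^\dagger\Big(1-\sum_{x,y}\xi(x,y)d_x^\dagger d_y^\dagger\Big)|0\rangle,\qquad\tilde b_j^\dagger=b^\dagger(u_j)-\sum_{x,y}\phi_j(x,y)d_x^\dagger c_y^\dagger-c^\dagger(\psi_j).
$$

At fixed $\kappa$ we have $|u_j|=O(g^{3/2})$. The Dirichlet heat-kernel bound then shows that $\phi_j(x,\cdot)$ has $\ell^2$ norm $O(g^2)$. The full $\ell^2$ norms of $\phi_j$ and $\psi_j$ are $O(g^{1/2})$, and that of $\xi$ is $O(g)$. Thus $\Psi_S$ is within $O(g^{1/2})$ of the undressed state, and contains $\rho\ell^3+o(1)$ bosonic atoms and $|S|+o(1)$ molecules.

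By construction, $\tilde b_j^\dagger$ commutes with $K_a+K_c+g\sum a^\dagger c^\dagger b$. Its commutator with the association term $V=g\sum b^\dagger ca$ is

$$
\begin{aligned}[V,\tilde b_j^\dagger]=-g\sum_xb_x^\dagger\Big\{&\phi_j(x,x)+\sqrt\rho\,\psi_j(x)+\psi_j(x)d_x\\&+\sum_y\phi_j(y,x)d_y^\dagger(\sqrt\rho+d_x)-\sum_y\phi_j(x,y)c_y^\dagger c_x\Big\}.\end{aligned}
$$

In the expectation value we move $b_x^\dagger$ to the left and project it on the $u_i$. The terms containing atomic operators are then $O(g^3)$. They vanish in the undressed state, and so contribute only $O(g^{7/2})$. The first two terms combine with the bare molecular energy into

$$
\hat h=\nu+t_m\omega-\Sigma^D-g^2\rho\,\epsilon_F^{-1},\qquad\Sigma^D(x,z)=g^2\int_0^\infty ds\,G_s^B(x,z)G_s^F(x,z).
$$

Estimating the probability that a random walk crosses the margin gives

$$
\langle u_j,(\Sigma-\Sigma^D)u_j\rangle\le Cg^2\int_0^\infty ds\,\langle s\rangle^{-3/2}\min(1,sg^2/\kappa)\le Cg^3/\sqrt\kappa.
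$$

Jensen's inequality, applied to $\sqrt\omega$ and $\epsilon_F^{-1}$, then gives

$$
\langle u_j,\hat hu_j\rangle\le\Delta+E_{\sqrt{\omega_j}}+Cg^3/\sqrt\kappa+o(g^3).
$$

Since $\Sigma(0)-\Sigma^D\ge0$, all matrix elements $\langle u_i,\hat hu_j\rangle$ are $O(g^3)$. These terms therefore contribute $\sum_{j\in S}\langle u_j,\hat hu_j\rangle+o(g^3)$.

There remain $\mathcal U$ and the action of $K_a$ on the pair factor, which produces $-\frac12U_*\rho\sum_xd_x^{\dagger2}|0\rangle$. By the norm estimates above, the term $2\sqrt\rho\,d_x$ in $a_x^2$ and all contractions with $\phi_j$ contribute $o(g^3)$. What is left is

$$
U_*\rho\sum_x\xi(x,x)+\frac U2\sum_x[\rho-2\xi(x,x)]^2=\tfrac12U_*\rho^2\ell^3+o(g^3),
$$

because $\epsilon_B^{-1}(x,x)\to W/t_B$ away from the faces.

At $T=0$ we fill the lowest $\lfloor m\ell^3\rfloor$ orbitals. Letting $g\to0$ and then $\kappa\to\infty$ gives the energy density $F+\Delta m$. At $T>0$ we occupy the orbitals independently with Fermi probabilities. The Gram matrix of the $\Psi_S$ tends to the identity, so the entropy tends to that of these probabilities. Sending the number of orbitals and then $\kappa$ to infinity gives $P\ge P_0-o(g^6)$, which completes the proof of Eq. (4).

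For the left-hand inequality in Eq. (7) there are two cases. If $P_0$ vanishes at the lowered chemical potentials, we use the trial state of fermionic atoms only, which gives $P\ge P_F$. Otherwise, undoing the shift raises $P_0$ by a positive multiple of $g^6$. This exceeds both $P_F=O(g^{15/2})$ and the error in Eq. (4).

*Conclusions and Discussion.* — We have determined the low-filling equation of state of the generalized Hubbard model in the narrow-resonance limit. At the lowest fillings, the critical point of Ref. [2] is replaced by the first-order transition of Eq. (9). A continuous onset survives only at zero temperature and above the tricritical filling.

The liquid is stabilized by quantum fluctuations, as are the droplets of Refs. [14,15], but here they act by lifting a flat band. Replacing $a$ by a number sets $v=0$, for which $\Delta_c=-\pi\lambda^2/(2\sqrt{U_*v})$ diverges. For $t_m\gg g$, minimizing Eq. (6) instead reproduces the $g^{10/3}$ mean-field scaling of Ref. [4].

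Our results have three limitations. First, the discontinuities are those of the limit $g\to0$. At small fixed $g$ we have shown that the change occurs within a window $o(g^3)$, not that it is a true singularity. Second, we do not prove long-range order. Equation (22) shows only that, in the ground state, all but $o(g^3)$ of the unbound bosons per site occupy the constant modes of cubes containing arbitrarily many atoms. Third, the $^{40}$K-$^{87}$Rb resonance considered in Ref. [2] is not narrow in our sense. Testing Eq. (9) requires an atom-molecule coupling that is small compared with the atomic hopping.
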